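\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[2]{\| #1 \|_{#2}}
\newcommand{\heat}{e^{\rho\partial_x^2}}
\newcommand{\heading}[1]{\smallskip\noindent\textbf{\underline{#1}}\par\nopagebreak}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[``Good'' Boussinesq equation: a short proof]{A short proof of sharp local well-posedness for the ``good'' Boussinesq equation}
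\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kishimoto's theorem that the ``good'' Boussinesq equation, on $\R$ or on $\T$, is locally well-posed in $H^s$ for $s\ge -\frac12$ and ill-posed for $s<-\frac12$.
The equivalent quadratic Schr\"odinger equation is solved by contraction in the sum of $X^{s,1}$ and $C_tL^2\cap L^2_tH^{1/2,4}$.
Since $H^{1/2,4}$ acts on $H^{-1/2}$ by pointwise multiplication, only the product of two elements of $X^{s,1}$ needs any work.
It is handled by one explicit normal form identity and the linear $L^4$ Strichartz estimate.
The argument involves no spacetime Fourier transform, dyadic case analysis or rescaling, and it treats the line and the torus together, the endpoint included.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the ``good'' Boussinesq equation
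\begin{equation}\label{gB}
\left\{
\begin{aligned}
&\p_t^2v-\p_x^2v+\p_x^4v+\p_x^2(v^2)=0,\qquad (t,x)\in[-T,T]\times Z,\\
&(v,\p_tv)|_{t=0}=(v_0,v_1)\in H^s(Z)\times H^{s-2}(Z),
\end{aligned}
\right.
\end{equation}
on $Z=\R$ or $Z=\T:=\R/2\pi\mathbb{Z}$.
Kishimoto \cite{K13} showed that the threshold for local well-posedness (LWP) is $s=-\frac12$.
Our purpose is to give a simpler proof of that result.

We use the reduction of Kishimoto and Tsugawa \cite{KT10}.
For real $v$, the function $u:=v+i(1-\p_x^2)^{-1}\p_tv$ satisfies
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&i\p_tu+\p_x^2u=\tfrac12(u-\bar u)-\tfrac14\omega^2(u+\bar u)^2,\qquad \omega^2:=\frac{-\p_x^2}{1-\p_x^2},\\
&u|_{t=0}=u_0\in H^s(Z).
\end{aligned}
\right.
\end{equation}
Conversely, $v=\Re u$ and $\p_tv=(1-\p_x^2)\Im u$, so the two problems are equivalent.

The local theory of \eqref{gB} began with Bona and Sachs \cite{BS88}.
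It was brought down to the $L^2$ level by Linares \cite{L93} on $\R$ and by Fang and Grillakis \cite{FG96} on $\T$.
Using the $X^{s,b}$ spaces of Bourgain \cite{B93}, Farah \cite{F09} and Farah and Scialom \cite{FS10} reached $s>-\frac14$; below $-\frac14$ the bilinear estimate in these spaces is false.
Two methods have been used to go further (see Table~\ref{table}).

The first, due to Bejenaru and Tao \cite{BT06}, is to alter the $X^{s,b}$ norm far from the characteristic curve.
It gave $s>-\frac12$ on $\R$ in \cite{KT10} and the sharp result in \cite{K13}.
At the endpoint, \cite{K13} uses a norm with four components, one of them an $\ell^1$ sum over dyadic modulations, together with four refined bilinear Strichartz estimates on large tori and a long case analysis.
Uniqueness rests there on a theorem of Muramatu and Taoka \cite{MT04} about Besov spaces.
Recently Harrop-Griffiths \cite{HG26} proved endpoint LWP on $\R$ for the first-order system form of \eqref{gB}, uniformly in a long wave parameter, in spaces of the same kind but without the $\ell^1$ sum.
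He and, independently, Chen and Shan \cite{CS26} also obtained global solutions for small data; the latter authors quote their local estimates from \cite{K13}.

The second is the normal form method of Shatah \cite{S85}, known also as differentiation by parts \cite{BIT11}.
Oh and Stefanov applied it to quadratic Schr\"odinger equations \cite{OS11} and to \eqref{gB} on $\T$ \cite{OS13}.
They remove the interaction of the free solution with itself and solve for a smoother remainder, which for \eqref{gB} gives $s>-\frac38$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Method & $Z=\R$ & $Z=\T$\\
\hline
$X^{s,b}$ spaces & $s>-1/4$ \cite{F09} & $s>-1/4$ \cite{FS10}\\
\hline
Modified $X^{s,b}$ spaces & $s\ge-1/2$ \cite{K13,HG26} & $s\ge-1/2$ \cite{K13}\\
\hline
Normal form & & $s>-3/8$ \cite{OS13}\\
\hline
\end{tabular}
\end{center}
\caption{Earlier proofs of LWP at negative regularity.}\label{table}
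\end{table}

We shall prove the following theorem, which is Theorem~1.1 of \cite{K13}.
The detailed form of (I) is stated there for $-\frac12\le s\le-\frac14$.

\begin{thm}\label{thm_main}
Let $Z=\R$ or $\T$.

(I) Let $s\ge-\frac12$.
There are Banach spaces $W^s_T\hookrightarrow C([-T,T];H^s)$, $0<T\le1$, with the following property.
For each $r>0$ there is $T=T(r)>0$ such that, whenever $\norm{u_0}{H^s}\le r$, the integral equation for \eqref{NLS} has exactly one solution $u$ in $W^s_T$.
The map $u_0\mapsto u$ is Lipschitz from this ball of $H^s$ into $W^s_T$.

(II) There is $T_0>0$ such that the following holds for all $s<-\frac12$ and $0<t_0\le T_0$.
The map $u_0\mapsto u(t_0)$, given by (I) on an arbitrarily small ball about the origin of $H^{-1/2}$, is discontinuous at the origin for the topology of $H^s$.
\end{thm}

As always at negative regularity, the quadratic term is defined by continuous extension from smooth functions; see \eqref{def_Q}.

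Here is the idea for (I).
In \cite{K13}, the part of the solution far from the characteristic curve is measured essentially in $L^2_tH^{1/2}$ when $s=-\frac12$.
Multiplication by an $H^{1/2}$ function just fails to be bounded on $H^{-1/2}$, and this produces logarithmic divergences.
We use instead $L^2_tH^{1/2,4}$, where $H^{1/2,4}$ consists of functions with half a derivative in $L^4$.
Such functions \emph{are} multipliers of $H^{-1/2}$.
Thus we look for $u=w+y$ with
\[
(i\p_t+\p_x^2)w\in L^2_tH^s,\qquad y\in C_tL^2\cap L^2_tH^{1/2,4}.
\]
Every product containing $y$ lies in $L^2_tH^s$ and so contributes to $w$.
The product of $w$ with itself is removed by a normal form, whose model is $(\p_x^{-1}w)^2$.
The $L^4$ Strichartz estimate gives $\p_x^{-1}w\in L^4_tH^{1/2,4}$, and $H^{1/2,4}$ is an algebra, so the normal form contributes to $y$.
With suitable weights in the norm, the resulting bilinear estimate has a small constant on short time intervals.
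This takes care of large data and of uniqueness.

Iteration in a sum space goes back, for such equations, to \cite{BT06}, and our normal form is of the kind used in \cite{OS11,OS13}.
What is new here is the choice of the second summand, and the use of the normal form to prove a bilinear estimate in the sum.
For (II) we keep the strategy of \cite{BT06,KT10,K13} and the high$\,\times\,$high$\,\to\,$low interaction used in \cite{K13}.
We shorten that argument by projecting to low frequencies instead of rescaling, and by averaging over the frequency of the data.

The corresponding statement for \eqref{gB}, also from \cite{K13}, follows (see Remark~\ref{rem_complex} for complex $v$).

\begin{cor}\label{cor}
On $\R$ and on $\T$, for real or complex $v$, the problem \eqref{gB} is locally well-posed in $H^s\times H^{s-2}$ if $s\ge-\frac12$ and ill-posed if $s<-\frac12$.
\end{cor}

Section~\ref{sec_pre} introduces the spaces, states the bilinear estimate and deduces Theorem~\ref{thm_main}~(I) from it.
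Section~\ref{sec_L4} contains the $L^4$ estimate and the multiplier property of $H^{1/2,4}$.
The bilinear estimate is proved in Section~\ref{sec_be}, and Theorem~\ref{thm_main}~(II) in Section~\ref{sec_ill}.
The only results taken from the literature are the standard facts on Sobolev spaces listed at the start of Section~\ref{sec_pre}.

\section{Preliminaries}\label{sec_pre}

We write $\cF f(\xi)=\hat f(\xi)=(2\pi)^{-1/2}\int_Ze^{-ix\xi}f(x)\,dx$.
When $Z=\T$, integrals over frequencies are taken with respect to the counting measure on $\mathbb{Z}$.
Let $P_R$ be the sharp Fourier projection onto $\{|\xi|\le R\}$, let $J^\sigma:=(1-\p_x^2)^{\sigma/2}$, and put
\[
\norm{f}{H^{\sigma,p}}:=\norm{J^\sigma f}{L^p},\qquad A:=H^{1/2,4}(Z).
\]
We abbreviate $L^p([-T,T];E)$ to $L^p_TE$ and $C([-T,T];E)$ to $C_TE$.
Throughout, $0<T\le1$.

We use freely the duality and complex interpolation of the spaces $H^{\sigma,p}$, $1<p<\infty$, and the boundedness on them of $\p_xJ^{-1}$ and of $\omega^2=-(\p_xJ^{-1})^2$.
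We also use the Sobolev embeddings $A\hookrightarrow L^\infty$ and $H^{\sigma,p}\hookrightarrow H^{\sigma',q}$, where $1<p\le q<\infty$ and $\sigma-\sigma'\ge\frac1p-\frac1q$.
In particular,
\begin{equation}\label{sobolev}
H^{3/4}\hookrightarrow A,\qquad H^{1/2}\hookrightarrow H^{1/4,4}\hookrightarrow L^4.
\end{equation}
Finally, we need the fractional Leibniz rule (\cite{GO14} on $\R$, \cite[Proposition~1]{BOZ} on $\T$): if $\sigma\ge0$, $1<p<\infty$, $1<p_j,q_j\le\infty$ and $\frac1p=\frac1{p_j}+\frac1{q_j}$ for $j=1,2$, then
\begin{equation}\label{leibniz}
\norm{J^\sigma(fg)}{L^p}\lec\norm{J^\sigma f}{L^{p_1}}\norm{g}{L^{q_1}}+\norm{f}{L^{p_2}}\norm{J^\sigma g}{L^{q_2}}.
\end{equation}

Set
\begin{gather*}
D:=\p_t-i\p_x^2,\qquad S(t):=e^{it\p_x^2},\qquad \cI h(t):=\int_0^tS(t-t')h(t')\,dt',\\
\cN(u_1,u_2):=i\omega^2(\Re u_1\,\Re u_2).
\end{gather*}
The map $\cN$ is bilinear over the reals, which is what ``bilinear'' will mean below.
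The equation in \eqref{NLS} reads $Du=\Im u+\cN(u,u)$.

Let $X^s_T$ be the space of $w\in C_TH^s$ such that $Dw\in L^2_TH^s$, with
\[
\norm{w}{X^s_T}:=\norm{w(0)}{H^s}+\norm{Dw}{L^2_TH^s}.
\]
(This is Bourgain's $X^{s,1}$ restricted to $[-T,T]$, though we shall not use that.)
Duhamel's formula
\begin{equation}\label{duhamel}
w=Sw(0)+\cI Dw
\end{equation}
shows that $X^s_T$ is a Banach space and that $\norm{w}{L^\infty_TH^s}\le\norm{w}{X^s_T}$.
Next, for a parameter $0<\de\le1$, we equip $Y_T:=C_TL^2\cap L^2_TA$ with the norm
\[
\norm{y}{Y_T}:=\de\norm{y}{L^\infty_TL^2}+\de^{-2}\norm{y}{L^2_TA}.
\]
For $-\frac12\le s<0$ both spaces embed in $C_TH^s$, and our solution space is the Banach space
\[
W^s_T:=X^s_T+Y_T,\qquad \norm{u}{W^s_T}:=\inf_{u=w+y}\big(\norm{w}{X^s_T}+\norm{y}{Y_T}\big).
\]
In the easy range $s\ge0$ we simply take $W^s_T:=X^s_T$, that is, $y=0$.
Different values of $\de$ give equivalent norms on the same space, and restriction to a smaller $T$ does not increase the norm.
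We put
\[
T_\de:=\de^{6/|s|}\ (\le\de^{12})\quad\text{if }-\tfrac12\le s<0,\qquad T_\de:=\de^4\quad\text{if }s\ge0.
\]
In Sections~\ref{sec_pre}--\ref{sec_be}, implicit constants may depend on $s$, but not on $T$ or $\de$.

\begin{lem}\label{lem_linear}
For $s\ge-\frac12$ we have
\begin{gather}
\norm{u}{L^\infty_TH^s}\le\de^{-1}\norm{u}{W^s_T},\qquad
\norm{Su_0+\cI h}{W^s_T}\le\norm{u_0}{H^s}+\norm{h}{L^2_TH^s},\label{lin1}\\
\norm{\cI\Im u}{W^s_T}\le2T^{1/2}\de^{-1}\norm{u}{W^s_T}.\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{lin1} are immediate from the definitions, and \eqref{lin2} follows from them by H\"older's inequality in $t$.
\end{proof}

The next lemma says that smoother functions are small in $W^s_T$.

\begin{lem}\label{lem_embedding}
Let $-\frac12\le s<0$ and $T\le T_\de$. Then
\[
\norm{P_1w}{Y_T}\lec\norm{w}{X^s_T},\qquad \norm{z}{W^s_T}\lec\de\norm{z}{X^0_T}.
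\]
\end{lem}

\begin{proof}
Let $R:=\de^{-1/|s|}\ge1$, so that $T^{1/2}R\le\de^{2/|s|}\le\de^4$.
By \eqref{sobolev}, $\norm{P_Rf}{A}\lec R\norm{f}{L^2}$. Hence
\[
\norm{P_Rz}{Y_T}\lec(\de+\de^{-2}T^{1/2}R)\norm{z}{L^\infty_TL^2}\lec\de\norm{z}{X^0_T}.
\]
Taking $z=P_1w$ gives the first claim.
The second follows because we also have $\norm{(1-P_R)z}{X^s_T}\le R^s\norm{z}{X^0_T}=\de\norm{z}{X^0_T}$.
\end{proof}

For $\e>0$ let $u^\e:=e^{\e\p_x^2}u$.
This mollification commutes with $D$ and $J^\sigma$.
It is a contraction on $X^s_T$ and on $Y_T$, and it converges strongly to the identity on both as $\e\to0$.
The same is therefore true on $W^s_T$.
The following estimate, proved in Section~\ref{sec_be}, is the main step.

\begin{prop}\label{prop_be}
Let $s\ge-\frac12$, $0<\de\le1$ and $T\le T_\de$.
For $u_1,u_2\in W^s_T$ the limit
\begin{equation}\label{def_Q}
Q(u_1,u_2):=\lim_{\e\to0}\cI\cN(u_1^\e,u_2^\e)
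\end{equation}
exists in $W^s_T$, and
\begin{equation}\label{be}
\norm{Q(u_1,u_2)}{W^s_T}\lec\de\norm{u_1}{W^s_T}\norm{u_2}{W^s_T}.
\end{equation}
\end{prop}

The choice $\de=1$ shows that $Q$ is defined for every $T\le1$, and by \eqref{def_Q} it does not depend on $s$, $\de$ or $T$.
If $u_1,u_2$ also lie in $L^4_TL^4$, then $Q(u_1,u_2)=\cI\cN(u_1,u_2)$ with the pointwise product.
Thus $Q$ is the unique continuous extension of $\cI\cN$, and the integral equation for \eqref{NLS} is
\begin{equation}\label{IE}
u=\Phi(u):=Su_0+\cI\Im u+Q(u,u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main} (I)]
By \eqref{lin2} and \eqref{be}, there is $C_0=C_0(s)\ge1$ such that
\begin{equation}\label{contraction}
\norm{\Phi(u_1)-\Phi(u_2)}{W^s_T}\le C_0\de\big(1+\norm{u_1}{W^s_T}+\norm{u_2}{W^s_T}\big)\norm{u_1-u_2}{W^s_T}
\end{equation}
whenever $T\le T_\de$.
Also $\norm{\Phi(0)}{W^s_T}\le\norm{u_0}{H^s}\le r$.
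Define $\de$ by $C_0\de(1+4r)=\frac12$ and take $T=T_\de$.
Then $\Phi$ maps the closed ball of radius $2r$ in $W^s_T$ into itself with Lipschitz constant at most $\frac12$, so it has a fixed point there.
By \eqref{lin1} and \eqref{contraction}, the fixed points $u,u'$ for two data $u_0,u_0'$ satisfy
\begin{equation}\label{lipschitz}
\norm{u-u'}{W^s_T}\le2\norm{u_0-u_0'}{H^s}.
\end{equation}

For uniqueness, let $u_j=w_j+y_j$, $j=1,2$, be any two solutions in $W^s_T$ with the same datum, and put
\[
K:=1+\sum_{j=1}^2\big(\norm{w_j}{X^s_T}+\norm{y_j}{L^\infty_TL^2}\big).
\]
Choose a new $\de$ with $C_0\de(1+K)=\frac12$, and then $0<T'\le\min\{T,T_\de\}$ so small that $\sum_j\norm{y_j}{L^2_{T'}A}\le\de^2$.
With this $\de$ we have $\sum_j\norm{u_j}{W^s_{T'}}\le K$, so \eqref{contraction} gives $u_1=u_2$ on $[-T',T']$.
For any $t_1\in(-T,T)$, the translate $u_j(t_1+\cdot)$ belongs to $W^s_{T-|t_1|}$.
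By \eqref{def_Q} and the group property of $S$, it solves \eqref{IE} with datum $u_j(t_1)$.
Hence the set of $t\in(-T,T)$ with $u_1(t)=u_2(t)$ is open.
It is also closed and contains $0$, so $u_1=u_2$.
\end{proof}

\begin{rem}\label{rem_complex}
If $v$ is complex, apply the reduction to $\Re v$ and $\Im v$ separately, obtaining $u_1$ and $u_2$.
Then \eqref{gB} becomes
\[
Du_1=\Im u_1+\cN(u_1,u_1)-\cN(u_2,u_2),\qquad Du_2=\Im u_2+2\cN(u_1,u_2),
\]
and the proof above applies in $W^s_T\times W^s_T$.
Ill-posedness is inherited from the real case $u_2=0$.
This gives Corollary~\ref{cor} for complex $v$.
\end{rem}

\begin{rem}\label{rem_same}
Our space differs from that of \cite{K13}, but the solutions are the same on their common interval of existence.
Indeed, let $-\frac12\le s\le-\frac14$ and $u_0\in H^{s+1}$.
Both solution maps are Lipschitz into $C_TH^s$ and commute with translations in $x$.
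Taking difference quotients (a standard device, used for this equation in \cite{CS26}), we find that both solutions lie in $L^\infty_TH^{s+1}\subset L^4_TL^4$.
By the equation both then lie in $X^s_T$, so they coincide.
General data follow by density.
We have not tried to optimize the lifespan: at $s=-\frac12$ and for large $r$ we get $T\sim r^{-12}$, while the proof in \cite{K13} gives $T\sim r^{-4}$.
\end{rem}

\section{$L^4$ estimate and pointwise multipliers}\label{sec_L4}

The one dispersive estimate we need is classical; on $\T$ it is due to Zygmund \cite{Z74} and Bourgain \cite{B93}.
We include a proof that covers both domains.
It uses the identity
\begin{equation}\label{square}
\cF\big(|S(t)f|^2\big)(\xi)=\frac{e^{-it\xi^2}}{\sqrt{2\pi}}\int e^{-2it\xi\eta}\,\hat f(\xi+\eta)\overline{\hat f(\eta)}\,d\eta,
\end{equation}
which will be needed again in Section~\ref{sec_ill}.

\begin{lem}\label{lem_L4}
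For every $\sigma\in\R$ we have $\norm{w}{L^4_TH^{\sigma,4}}\lec T^{1/8}\norm{w}{X^\sigma_T}$.
\end{lem}

\begin{proof}
We may take $\sigma=0$.
By \eqref{duhamel} and Minkowski's inequality, it is enough to show that $\norm{Sf}{L^4_TL^4}^4\lec T^{1/2}$ when $\norm{f}{L^2}=1$.
Put $a_\xi(\eta):=\hat f(\xi+\eta)\overline{\hat f(\eta)}$, so that $\norm{a_\xi}{L^1}\le1$ and $\int\norm{a_\xi}{L^2}^2\,d\xi=1$.
By \eqref{square},
\[
\norm{Sf}{L^4_TL^4}^4=\frac1{2\pi}\int m(\xi)\,d\xi,\qquad m(\xi):=\int_{-T}^T\Big|\int e^{-2it\xi\eta}a_\xi(\eta)\,d\eta\Big|^2dt.
\]
Since $m\le2T$, the frequencies $|\xi|\le T^{-1/2}$ contribute $O(T^{1/2})$.
For $|\xi|>T^{-1/2}$, substitute $\theta=2t\xi$ and apply Plancherel's theorem in $\theta$; on $\T$, note that the range of $\theta$ is covered by $O(1+T|\xi|)$ periods.
This gives
\[
m(\xi)\lec|\xi|^{-1}(1+T|\xi|)\norm{a_\xi}{L^2}^2\lec T^{1/2}\norm{a_\xi}{L^2}^2,
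\]
and we integrate in $\xi$.
\end{proof}

\begin{lem}\label{lem_mult}
If $|\sigma|\le\frac12$ and $\frac43\le p\le4$, then $\norm{fg}{H^{\sigma,p}}\lec\norm{f}{A}\norm{g}{H^{\sigma,p}}$.
\end{lem}

\begin{proof}
Let $\frac1q=\frac1p-\frac14$.
By \eqref{leibniz} and the embeddings $H^{1/2,p}\hookrightarrow L^q$, $A\hookrightarrow L^\infty$,
\[
\norm{J^{1/2}(fg)}{L^p}\lec\norm{J^{1/2}f}{L^4}\norm{g}{L^q}+\norm{f}{L^\infty}\norm{J^{1/2}g}{L^p}\lec\norm{f}{A}\norm{g}{H^{1/2,p}}.
\]
This is the case $\sigma=\frac12$.
The range of $p$ is invariant under $p\mapsto p'$, so duality gives $\sigma=-\frac12$, and interpolation gives the rest.
\end{proof}

\section{Bilinear estimate}\label{sec_be}

For input frequencies $\xi_1,\xi_2$ and output frequency $\xi=\xi_1+\xi_2$, the resonance functions of $u_1u_2$, $u_1\bar u_2$ and $\bar u_1\bar u_2$ are
\[
2\xi_1\xi_2,\qquad 2\xi\xi_2,\qquad \xi^2+\xi_1^2+\xi_2^2.
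\]
One divides by the first two by taking antiderivatives, and by the third by integrating the heat flow.
This leads to the following definition.

Let $f,g\in\bigcap_kH^k$ satisfy $P_1f=P_1g=0$, and let $F:=\p_x^{-1}f$, $G:=\p_x^{-1}g$, where $\p_x^{-1}$ has symbol $(i\xi)^{-1}$.
Put
\begin{gather*}
b_1(f,g):=FG,\qquad b_2(f,g):=f\bar G+\bar Fg,\\
b_3(f,g):=\int_0^\infty\heat\big(\heat\bar f\cdot\heat\bar g\big)\,d\rho.
\end{gather*}
The last integrand is $O(e^{-2\rho})$ in every $H^k$.
Our normal form is the bilinear map
\[
B:=-\tfrac18\,\omega^2b_1+\tfrac18\,\p_xJ^{-2}b_2+\tfrac14\,\omega^2b_3.
\]
Since $H^k$ is an algebra for $k\ge1$, we have $\norm{B(f,g)}{H^k}\le C_k\norm{f}{H^k}\norm{g}{H^k}$ for such $k$.

\begin{lem}\label{lem_NF}
For $f,g$ as above,
\begin{gather}
B(i\p_x^2f,g)+B(f,i\p_x^2g)-i\p_x^2B(f,g)=\cN(f,g),\label{NF0}\\
\norm{B(f,g)}{L^2}\lec\norm{f}{H^{-1/2}}\norm{g}{H^{-1/2}},\label{NF1}\\
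\norm{B(f,g)}{A}\lec\norm{F}{A}\norm{G}{A}.\label{NF2}
\end{gather}
\end{lem}

\begin{proof}
Write $[b]$ for the left side of \eqref{NF0} with $B$ replaced by a bilinear map $b$.
With primes denoting $x$-derivatives,
\begin{align*}
[b_1]&=i\big(F''G+FG''-(FG)''\big)=-2i\,fg,\\
[b_2]&=i\big(f''\bar G-f\bar G''-(f\bar G)''\big)+i\big(\bar Fg''-\bar F''g-(\bar Fg)''\big)=-2i\,(f\bar g+\bar fg)',\\
[b_3]&=-i\int_0^\infty\p_\rho\Big\{\heat\big(\heat\bar f\cdot\heat\bar g\big)\Big\}\,d\rho=i\,\bar f\bar g.
\end{align*}
Therefore $[B]=\frac i4\omega^2(fg+f\bar g+\bar fg+\bar f\bar g)=\cN(f,g)$, which is \eqref{NF0}.

We check \eqref{NF1} and \eqref{NF2} term by term, using $\norm{F}{H^{1/2}}\sim\norm{f}{H^{-1/2}}$ and the same for $g$.

\heading{Estimates for $b_1$}
By \eqref{sobolev}, $\norm{FG}{L^2}\lec\norm{F}{H^{1/2}}\norm{G}{H^{1/2}}$.
By Lemma~\ref{lem_mult}, $\norm{FG}{A}\lec\norm{F}{A}\norm{G}{A}$.

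\heading{Estimates for $b_2$}
By symmetry we consider only $f\bar G$.
For $\varphi\in H^1\subset A$, Lemma~\ref{lem_mult} gives
\[
\Big|\int_Zf\bar G\varphi\,dx\Big|\le\norm{f}{H^{-1/2}}\norm{\varphi\bar G}{H^{1/2}}\lec\norm{f}{H^{-1/2}}\norm{G}{H^{1/2}}\norm{\varphi}{H^1}.
\]
Hence $\norm{\p_xJ^{-2}(f\bar G)}{L^2}\le\norm{f\bar G}{H^{-1}}\lec\norm{f}{H^{-1/2}}\norm{G}{H^{1/2}}$.
The same lemma with $(\sigma,p)=(-\frac12,4)$ gives
\[
\norm{\p_xJ^{-2}(f\bar G)}{A}\lec\norm{f\bar G}{H^{-1/2,4}}\lec\norm{f}{H^{-1/2,4}}\norm{G}{A}\lec\norm{F}{A}\norm{G}{A}.
\]

\heading{Estimates for $b_3$}
For $\rho>0$, $0\le\sigma\le1$ and $0\le a\le2$ we have
\begin{align*}
\norm{\p_x\heat F}{L^4}&\lec\rho^{(\sigma-1)/2}\norm{F}{H^{\sigma,4}},\\
\norm{\omega^2\heat h}{H^a}&\lec\min\{\rho^{-a/2},\rho^{-1}\}\norm{h}{L^2}.
\end{align*}
The first bound follows for $\sigma=0,1$ from Young's inequality with the Gaussian kernel, and then by interpolation.
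The second follows from $\xi^2(1+\xi^2)^{a/2-1}\le\min\{|\xi|^a,\xi^2\}$.
Together with H\"older's inequality, they yield
\[
\norm{\omega^2b_3(f,g)}{H^a}\lec\norm{F}{H^{\sigma,4}}\norm{G}{H^{\sigma,4}}\int_0^\infty\min\{\rho^{-a/2},\rho^{-1}\}\,\rho^{\sigma-1}\,d\rho.
\]
The integral is finite if $\frac a2<\sigma<1$.
In view of \eqref{sobolev}, the choice $(a,\sigma)=(0,\frac14)$ gives \eqref{NF1}, and $(a,\sigma)=(\frac34,\frac12)$ gives \eqref{NF2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_be}]
If $s\ge0$, then \eqref{leibniz} and Lemma~\ref{lem_L4} give
\[
\norm{\cN(u_1,u_2)}{L^2_TH^s}\lec\norm{u_1}{L^4_TH^{s,4}}\norm{u_2}{L^4_TH^{s,4}}\lec T^{1/4}\norm{u_1}{X^s_T}\norm{u_2}{X^s_T},
\]
and the proposition follows.

Let $-\frac12\le s<0$.
We first show that, uniformly in $\e>0$,
\begin{equation}\label{be_eps}
\norm{\cI\cN(u_1^\e,u_2^\e)}{W^s_T}\lec\de\norm{u_1}{W^s_T}\norm{u_2}{W^s_T}.
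\end{equation}
Normalize $\norm{u_j}{W^s_T}=1$ and take a nearly optimal decomposition of $u_j$.
By Lemma~\ref{lem_embedding}, we may move the frequencies $|\xi|\le1$ of its $X^s_T$ part into its $Y_T$ part.
Mollifying both parts, we obtain
\[
u_j^\e=w_j+y_j,\qquad P_1w_j=0,\qquad \norm{w_j}{X^s_T}+\norm{y_j}{Y_T}\lec1,
\]
with $w_j\in X^k_T$ and $y_j\in C_TH^k$ for every $k$.
Now split
\[
\cN(u_1^\e,u_2^\e)=\cN(y_1,u_2^\e)+\cN(w_1,y_2)+\cN(w_1,w_2).
\]

\heading{Products containing $y_1$ or $y_2$}
By \eqref{lin1} and Lemma~\ref{lem_mult} with $(\sigma,p)=(s,2)$,
\[
\norm{\cI\cN(y_1,u_2^\e)}{W^s_T}\le\norm{\cN(y_1,u_2^\e)}{L^2_TH^s}\lec\norm{y_1}{L^2_TA}\norm{u_2^\e}{L^\infty_TH^s}\lec\de^2\cdot\de^{-1}=\de.
\]
The term $\cN(w_1,y_2)$ is bounded in the same way.

\heading{The product of $w_1$ and $w_2$}
We have $\p_tw_j=Dw_j+i\p_x^2w_j\in L^2_TH^k$ for every $k$.
The product rule in $t$ and \eqref{NF0} therefore give
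\[
DB(w_1,w_2)=\cN(w_1,w_2)+B(Dw_1,w_2)+B(w_1,Dw_2).
\]
By \eqref{duhamel}, this means that $\cI\cN(w_1,w_2)=B(w_1,w_2)-z$, where
\[
z:=SB\big(w_1(0),w_2(0)\big)+\cI\big[B(Dw_1,w_2)+B(w_1,Dw_2)\big].
\]
Since $s\ge-\frac12$, the estimate \eqref{NF1} shows that
\[
\norm{z}{X^0_T}+\norm{B(w_1,w_2)}{L^\infty_TL^2}\lec\norm{w_1}{X^s_T}\norm{w_2}{X^s_T}\lec1.
\]
Moreover $\norm{\p_x^{-1}w_j}{X^{1/2}_T}\lec1$, so \eqref{NF2} and Lemma~\ref{lem_L4} show that
\[
\norm{B(w_1,w_2)}{L^2_TA}\lec\norm{\p_x^{-1}w_1}{L^4_TA}\norm{\p_x^{-1}w_2}{L^4_TA}\lec T^{1/4}\le\de^3.
\]
Thus $\norm{B(w_1,w_2)}{Y_T}\lec\de$, while $\norm{z}{W^s_T}\lec\de$ by Lemma~\ref{lem_embedding}.
This proves \eqref{be_eps}.

\heading{Passage to the limit}
If $u_1,u_2\in C_TH^1\subset Y_T$, then $\cN(u_1^\e,u_2^\e)\to\cN(u_1,u_2)$ in $C_TH^1$.
So \eqref{be_eps} holds for such functions without mollification.
For general $u_j\in W^s_T$ we have $u_j^\e\in C_TH^1$ and $u_j^\e\to u_j$ in $W^s_T$.
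By bilinearity, $\cI\cN(u_1^\e,u_2^\e)$ is then Cauchy in $W^s_T$ as $\e\to0$, and its limit satisfies \eqref{be}.
\end{proof}

\section{Ill-posedness below $H^{-1/2}$}\label{sec_ill}

For integers $n\ge2$, define $\phi_n$ on either domain by $\hat\phi_n:=\frac12n^{1/2}\mathbf{1}_{[n,n+1]}$.
Then
\begin{equation}\label{phi}
P_1\phi_n=0,\qquad \norm{\phi_n}{H^s}\le n^{s+1/2}\quad(s\le0).
\end{equation}
These data tend to zero below $H^{-1/2}$, but the low frequencies of their second iterates do not.

\begin{lem}\label{lem_second}
Let $q_n:=P_1Q(S\phi_n,S\phi_n)$.
There is an absolute constant $c_0>0$ such that
\[
\limsup_{n\to\infty}\norm{q_n(t)}{L^2}\ge c_0\qquad\text{for every }0<t\le1.
\]
\end{lem}

\begin{proof}
The projection $P_1$ annihilates $(S\phi_n)^2$ and its conjugate, so $q_n=\frac i2\cI\omega^2P_1|S\phi_n|^2$.
Inserting \eqref{square} and integrating in time, we find for $0<\xi\le1$ that
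\[
\hat q_n(t,\xi)=\frac{e^{-it\xi^2}}{16\sqrt{2\pi}}\,\frac{\xi}{1+\xi^2}\int_{[0,1-\xi]}\frac{n}{n+\eta}\big(1-e^{-2it\xi(n+\eta)}\big)\,d\eta.
\]
The integrand has nonnegative real part, and $(0,1]$ has measure one in both settings.
Hence, with $E:=\{(\xi,\eta):\xi>0,\ \eta\ge0,\ \xi+\eta\le1\}$ and an absolute constant $c>0$,
\[
\norm{q_n(t)}{L^2}\ge\int_{(0,1]}|\hat q_n(t,\xi)|\,d\xi\ge c\iint_E\xi\,\big\{1-\cos\big(2t\xi(n+\eta)\big)\big\}\,d\eta\,d\xi.
\]
On $E$ we have $0<2t\xi<2\pi$, so the Ces\`aro means in $n$ of the cosine tend to zero pointwise.
By dominated convergence, the Ces\`aro means of the last integral tend to $\iint_E\xi\,d\eta\,d\xi$.
This number is $\frac16$ on $\R$ and $1$ on $\T$, so we may take $c_0=c/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (II)]
Fix the value of $\de$ used in the proof of (I) for $H^{-1/2}$ and $r=1$.
It is an absolute constant, and from now on implicit constants may depend on it.
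Let $T\le\min\{T_\de,\frac12\}$ and $0<\kappa\le1$.
Let $u_n$ be the solution with datum $\kappa\phi_n$, restricted to $[-T,T]$, and write $W:=W^{-1/2}_T$.

By \eqref{phi} and \eqref{lipschitz}, $\norm{u_n}{W}\le2\kappa$.
Then \eqref{IE}, \eqref{lin2} and \eqref{be} give $\norm{u_n-\kappa S\phi_n}{W}\lec(T^{1/2}+\kappa)\kappa$.
Applying \eqref{be} again, together with \eqref{lin1}, we obtain
\begin{gather*}
\norm{P_1Q(u_n,u_n)}{L^\infty_TL^2}\lec\kappa^2,\\
\norm{P_1Q(u_n,u_n)-\kappa^2q_n}{L^\infty_TL^2}\lec(T^{1/2}+\kappa)\kappa^2.
\end{gather*}
Since $P_1\phi_n=0$ and $P_1$ commutes with $\Im$, the equation gives
\[
P_1u_n=\cI\Im P_1u_n+P_1Q(u_n,u_n).
\]
The operator $\cI\Im$ has norm at most $T\le\frac12$ on $L^\infty_TL^2$.
It follows first that $\norm{P_1u_n}{L^\infty_TL^2}\lec\kappa^2$, and then that
\[
\norm{P_1u_n-\kappa^2q_n}{L^\infty_TL^2}\le C_1(T^{1/2}+\kappa)\kappa^2
\]
with $C_1$ independent of $n$, $T$ and $\kappa$.

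Choose $T=T_0$ so small that $C_1T_0^{1/2}\le c_0/4$, and take any $\kappa$ with $C_1\kappa\le c_0/4$.
For $s<-\frac12$ and $0<t_0\le T_0$, Lemma~\ref{lem_second} now yields
\[
\limsup_{n\to\infty}\norm{u_n(t_0)}{H^s}\ge2^{s/2}\limsup_{n\to\infty}\norm{P_1u_n(t_0)}{L^2}\ge2^{s/2-1}c_0\kappa^2>0.
\]
On the other hand, by \eqref{phi} the data $\kappa\phi_n$ lie in the ball of radius $\kappa$ in $H^{-1/2}$ and tend to zero in $H^s$.
The solution with zero datum is zero, so the map $u_0\mapsto u(t_0)$ is discontinuous at the origin.
\end{proof}

\end{document}
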